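\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\oX}{\overline{X}}
\newcommand{\ox}{\overline{x}}
\newcommand{\convdist}{\stackrel{\mathrm d}{\longrightarrow}}

\begin{document}

\title[Barycentric Brownian bees: a short proof]{A short proof of the invariance principle for barycentric Brownian bees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider $N$ branching Brownian particles in $\R^d$, with every birth compensated by deleting the particle furthest from the barycenter. Addario-Berry, Lin and Tendron proved that the barycenter has a Brownian scaling limit. We give a short proof for all $d$ and $N$. The selection rule contracts the expected moment of inertia at least as much as uniformly random deletion does, and one Gaussian identity turns this into a regeneration structure. The only limit theorems we use are Donsker's theorem and the law of large numbers.
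\end{abstract}

\maketitle

\section{Introduction}

In the \emph{barycentric Brownian bees} (BBB) process of Addario-Berry, Lin and Tendron \cite{ALT}, $N$ particles perform independent standard Brownian motions in $\R^d$, and each splits in two at rate one. After a split, one computes the barycenter of the $N+1$ particles and deletes the particle furthest from it. Let $X(t)=(X_i(t))_{i\in[N]}$ be the configuration at time $t$, where $[N]=\{1,\dots,N\}$, and let $\oX(t)=N^{-1}\sum_i X_i(t)$.

We give a new proof of the main theorem of \cite{ALT}.

\begin{thm}\label{thm:main}
Let $d,N\ge1$. There is a constant $\sigma=\sigma(d,N)\in(0,\infty)$ such that, for every initial configuration,
\[
\big(m^{-1/2}\,\oX(tm),\,0\le t\le1\big)\convdist\big(\sigma B(t),\,0\le t\le 1\big)\qquad\text{as }m\to\infty
\]
in the Skorohod space $\cD([0,1],\R^d)$. Here $B$ is a standard $d$-dimensional Brownian motion with $B(0)=0$.
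\end{thm}

The second theorem of \cite{ALT} concerns the recentered process $\Phi_t=(X_i(t)-\oX(t))_{i\in[N]}$. We do not need it for Theorem~\ref{thm:main}, but it follows from our construction in a few lines.

\begin{thm}\label{thm:harris}
The process $\Phi$ is Harris recurrent. More precisely, there is a probability measure $\varphi$ such that, for every Borel set $F$ with $\varphi(F)>0$ and every initial configuration, $\int_0^\infty\one_F(\Phi_t)\,dt=\infty$ almost surely.
\end{thm}

\subsection{Construction of the process, and notation}

For $x=(x_i)_{i\in[N]}\in\R^{d\times N}$ and $a\in\R^d$, write $\ox=N^{-1}\sum_ix_i$, $|x|^2=\sum_i|x_i|^2$ and $x-a=(x_i-a)_{i\in[N]}$. The \emph{moment of inertia} of $x$ is
\[
V(x)=|x-\ox|^2=\sum_{i\in[N]}|x_i-\ox|^2 .
\]
Let $x^{i,j}$ be the configuration obtained from $x$ by overwriting $x_j$ with $x_i$. When particle $i$ splits, the $N+1$ particles have barycenter $b=(x_i+\sum_l x_l)/(N+1)$. Let $j^*(x,i)$ be the index $j$ that maximizes $|x_j-b|$, taking the smallest one in case of a tie.

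We use the first construction in \cite{ALT}. Take a Poisson process $\cJ$ of rate $N$, uniform elements $\cU_1,\cU_2,\dots$ of $[N]$, and standard Brownian motions $B_1,\dots,B_N$ in $\R^d$, all independent. Between the jumps of $\cJ$, each $X_i$ has the increments of $B_i$. At the $l$th jump, the current configuration $x$ is replaced by $x^{i,j^*(x,i)}$, where $i=\cU_l$. These dynamics commute with the isometries of $\R^d$.

We also take uniform variables $\zeta_1,\zeta_2,\dots$ on $[0,1]$, independent of each other and of everything else. They have no effect on $X$. For an integer $n\ge0$, let $\cF_n$ be generated by $X(0)$, by $\cJ$ and the $B_i$ on $[0,n]$, by $(\cU_l)_{l\le\cJ_n}$, and by $\zeta_1,\dots,\zeta_n$. The randomness used after time $n$ is a fresh copy of the original, independent of $\cF_n$; we refer to this as the Markov property. We write $\bP_x$ when $X(0)=x$, and $\bP_\nu$ when $X(0)$ has law $\nu$.

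\subsection{Overview of the proof}

As in \cite{ALT}, we approximate the barycenter by a random walk. The following routine consequence of Donsker's theorem is proved in the Appendix.

\begin{prop}\label{prop:walk}
Let $Z$ be a c\`adl\`ag process in $\R^d$, let $1\le\tau_1<\tau_2<\cdots$ be finite random integers, and let $A_1,A_2,\dots$ be random points of $\R^d$. Suppose that
\begin{enumerate}
\item the gaps $(\tau_{k+1}-\tau_k)_{k\ge1}$ are IID with finite mean $\mu$;
\item the steps $(A_{k+1}-A_k)_{k\ge1}$ are IID with mean zero and covariance matrix $vI_d$;
\item the errors $D_k=\sup_{\tau_k\le t\le\tau_{k+1}}|Z(t)-A_k|$, $k\ge1$, are identically distributed and square integrable.
\end{enumerate}
Then $m^{-1/2}Z(m\,\cdot)\convdist\sqrt{v/\mu}\,B$ in $\cD([0,1],\R^d)$ as $m\to\infty$.
\end{prop}

Two observations produce such times for $Z=\oX$.

First, among all possible deletions, the BBB rule leaves the smallest moment of inertia. It therefore does at least as well as deleting one of the $N$ old particles uniformly at random, which multiplies $V$ by exactly $1-2/N^2$ on average. So $V$ is a Lyapunov function.

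Second, the process can regenerate during a unit of time in which nothing branches. Such a step has a Gaussian density. Multiplying this density by its mirror image gives a function of the starting point times a function of the endpoint. After an independent thinning, the endpoint therefore carries no information about the past. The thinned step has probability proportional to $e^{-V}$, so the first observation ensures that it occurs often.

\subsection{Related work}

The proof in \cite{ALT} is the only earlier proof of Theorem~\ref{thm:main} that we know. For $N\geq3$, it regenerates the process by making the descendants of one particle replace the whole population. To do so it studies configurations that are robustly free of ties, finds branching sequences that collapse them, and then steers the particles into three prescribed clusters. Independence of the cycles is obtained by embedding the process in a branching Brownian motion and relabelling the particles. The argument below needs none of these steps: it never follows a genealogy or determines which particle dies. We keep from \cite{ALT} the reduction to a random walk, the use of rotational symmetry, and the pathwise bound behind Lemma~\ref{lem:unit}(b). The tail bounds in \cite{ALT} are uniform in the initial configuration $x$, whereas ours depend on $V(x)$. Neither theorem requires this uniformity.

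Grinfeld, Volkov and Wade \cite{GVW} used the moment of inertia as a Lyapunov function for a model without motion or branching, in which the point furthest from the barycenter is replaced by an independent uniform point. Kennerberg and Volkov \cite[Lemma~1]{KV} showed that deleting the furthest point minimizes the moment of inertia. They also observed, in the proof of their Theorem~1, that overwriting this point with a well-chosen other point reduces $V$ by a fixed factor. Lemma~\ref{lem:contract} is an averaged form of these facts. The average is the classical computation showing that a neutrally resampled population stays together while its mean wanders; compare \cite{Moran}.

Our regeneration times are an explicit instance of the splitting method of Athreya and Ney \cite{AN} and Nummelin \cite{Num}, in the retrospective form of Mykland, Tierney and Yu \cite{MTY}. Combining splitting with a drift inequality is standard \cite{MT}, and adding a large constant to the Lyapunov function is a device also used in \cite{HM}. We use no theorem from these works. For bees selected by their distance from the origin, see \cite{BBNP}, and see \cite{Mercer} for an invariance principle in that model at critical drift.

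\subsection{Outline of the paper}

Section~\ref{sec:regen} constructs the regeneration times and deduces Theorem~\ref{thm:main} from one lemma about a unit time interval. Section~\ref{sec:ingredients} proves that lemma and Theorem~\ref{thm:harris}. Section~\ref{sec:open} discusses the constant $\sigma$, and the Appendix proves Proposition~\ref{prop:walk}.

\section{Regeneration times and the proof of Theorem~\ref{thm:main}}\label{sec:regen}

\subsection{Construction of the times}

For an integer $n\ge1$, let $Y_n=X(n)-\oX(n-1)$ and define the event
\[
R_n=\{\cJ_n=\cJ_{n-1}\}\cap\Big\{\zeta_n\le e^{-|Y_n+\Phi_{n-1}|^2/2}\Big\}\in\cF_n .
\]
This event is unchanged if the same isometry of $\R^d$ is applied to all the trajectories. Let $\tau=\tau_1<\tau_2<\cdots$ be the integers $n$ for which $R_n$ occurs.

Condition on $\cF_{n-1}$ and write $z=\Phi_{n-1}$, so that $|z|^2=V(X(n-1))$. With probability $e^{-N}$ nothing branches in $(n-1,n]$, and in that case $Y_n$ is Gaussian with mean $z$ and identity covariance. By the parallelogram law,
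\begin{equation}\label{eq:split}
\begin{aligned}
\bP\big(R_n,\ Y_n\in dy\mid\cF_{n-1}\big)
&=e^{-N}(2\pi)^{-dN/2}\,e^{-|y-z|^2/2}\,e^{-|y+z|^2/2}\,dy\\
&=c\,e^{-V(X(n-1))}\,\nu(dy),
\end{aligned}
\end{equation}
where $c=e^{-N}2^{-dN/2}$ and $\nu(dy)=\pi^{-dN/2}e^{-|y|^2}dy$ is a Gaussian probability measure on $\R^{d\times N}$.

The only estimates we need on the dynamics are the following. They are proved in Section~\ref{sec:unit}.

\begin{lem}\label{lem:unit}
Let $\theta=e^{-2/N}$. There is $C=C(d,N)<\infty$ such that, for all $x\in\R^{d\times N}$,
\begin{enumerate}
\item[(a)] $\bE_x[V(X(1))]\le\theta V(x)+dN$;
\item[(b)] $\bE_x\big[\sup_{0\le t\le1}|\oX(t)-\ox|^2\big]\le C(1+V(x))$.
\end{enumerate}
\end{lem}

\subsection{Moments of a cycle}

\begin{lem}\label{lem:moments}
We have $\bP_x(\tau<\infty)=1$ for every $x$. Moreover,
\[
\bE_\nu[\tau]<\infty\qquad\text{and}\qquad\bE_\nu\Big[\sup_{0\le t\le\tau}|\oX(t)|^2\Big]<\infty .
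\]
\end{lem}

\begin{proof}
Choose $K\ge1$ so large that $(1-\theta)u+cKe^{-u}>dN$ for all $u\ge0$, and put $H=V+K$. By Lemma~\ref{lem:unit}(a) and \eqref{eq:split}, with $u=V(x)$,
\[
\frac{\bE_x[H(X(1));\,\tau>1]}{H(x)}\le\frac{\theta u+dN+K(1-ce^{-u})}{u+K}.
\]
The right side is continuous in $u\in[0,\infty)$, is less than $1$ by the choice of $K$, and tends to $\theta<1$ as $u\to\infty$. Its supremum $\rho$ is therefore less than $1$. Iterating with the Markov property gives
\begin{equation}\label{eq:killed}
\bE_x[H(X(n));\,\tau>n]\le\rho^nH(x),\qquad n\ge0 .
\end{equation}
Since $H\ge1$ and $\int H\,d\nu<\infty$, this proves the two claims about $\tau$.

Next let $\xi_n=\sup_{n\le t\le n+1}|\oX(t)-\oX(n)|$, so that
\[
\sup_{0\le t\le\tau}|\oX(t)|\le|\oX(0)|+\sum_{n\ge0}\xi_n\one_{\{\tau>n\}} .
\]
By the Markov property, Lemma~\ref{lem:unit}(b) and \eqref{eq:killed}, we have $\bE_\nu[\xi_n^2;\,\tau>n]\le C\rho^n\int H\,d\nu$. Hence the series converges in $L^2(\bP_\nu)$. Since $\oX(0)$ is Gaussian, the last claim follows.
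\end{proof}

\subsection{Independence of the cycles}

By Lemma~\ref{lem:moments} and the Markov property at each integer time, all the $\tau_k$ are almost surely finite. Put $A_k=\oX(\tau_k-1)$. Define the past and the future of the $k$th regeneration by
\begin{align*}
\cG_k&=\sigma\big(\tau_1,\dots,\tau_k,\ (X(t\wedge(\tau_k-1)))_{t\ge0}\big),\\
\Xi_k&=\big((X(\tau_k+t)-A_k)_{t\ge0},\ (\tau_{k+l}-\tau_k)_{l\ge1}\big).
\end{align*}
The $\sigma$-fields $\cG_k$ increase with $k$, and $A_k$ is $\cG_k$-measurable.

\begin{lem}\label{lem:regen}
Fix $x$ and $k\ge1$. Under $\bP_x$, the variable $\Xi_k$ is independent of $\cG_k$, and its law is that of $\Xi=(X,(\tau_l)_{l\ge1})$ under $\bP_\nu$.
\end{lem}

\begin{proof}
Let $G\in\cG_k$, let $f$ be bounded and measurable, and put $g(y)=\bE_y[f(\Xi)]$. The event $\{\tau_k=n\}$ says that $R_n$ and exactly $k-1$ of $R_1,\dots,R_{n-1}$ occur. On this event, the variables generating $\cG_k$ are determined by $R_1,\dots,R_{n-1}$ and $(X(t))_{t\le n-1}$. Thus $G\cap\{\tau_k=n\}=G_n\cap R_n$ for some $G_n\in\cF_{n-1}$. Using the Markov property at time $n$ with translation invariance, and then \eqref{eq:split}, we get
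\[
\bE_x[f(\Xi_k);\,G\cap\{\tau_k=n\}]=\bE_x[g(Y_n);\,G_n\cap R_n]=\bP_x(G_n\cap R_n)\int g\,d\nu .
\]
Summing over $n$ gives $\bE_x[f(\Xi_k);\,G]=\bP_x(G)\,\bE_\nu[f(\Xi)]$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Fix $x$. We check the hypotheses of Proposition~\ref{prop:walk} for $Z=\oX$ under $\bP_x$. The triple $(\tau_{k+1}-\tau_k,\,A_{k+1}-A_k,\,D_k)$ is a function of $\Xi_k$. By Lemma~\ref{lem:regen}, it is independent of $\cG_k$ and is distributed as
\[
\Big(\tau,\ \oX(\tau-1),\ \sup_{0\le t\le\tau}|\oX(t)|\Big)\quad\text{under }\bP_\nu .
\]
Its first two entries are $\cG_{k+1}$-measurable, so the gaps are IID and so are the steps. By Lemma~\ref{lem:moments}, $\mu=\bE_\nu[\tau]$ is finite, and the errors and steps are square integrable.

The measure $\nu$, the dynamics and the events $R_n$ are invariant under the orthogonal group of $\R^d$. The same is then true of the law of $\oX(\tau-1)$ under $\bP_\nu$, which must have mean zero and covariance $vI_d$ for some $v\ge0$. By \eqref{eq:split} we have $\bP_\nu(\tau=1)>0$, and on this event $\oX(\tau-1)=\oX(0)\ne0$ almost surely. Hence $v>0$. Proposition~\ref{prop:walk} now gives the theorem, with
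\begin{equation}\label{eq:sigma}
\sigma^2=\frac{v}{\mu}=\frac{\bE_\nu\big[|\oX(\tau-1)|^2\big]}{d\,\bE_\nu[\tau]}\in(0,\infty).
\end{equation}
This value does not depend on $x$. \qed

\section{Proofs of the remaining ingredients}\label{sec:ingredients}

\subsection{Selection contracts the moment of inertia}\label{sec:unit}

\begin{lem}\label{lem:contract}
For every $x\in\R^{d\times N}$,
\[
\frac1N\sum_{i\in[N]}V\big(x^{i,j^*(x,i)}\big)\le\frac1{N^2}\sum_{i,j\in[N]}V(x^{i,j})=\Big(1-\frac2{N^2}\Big)V(x).
\]
\end{lem}

\begin{proof}
We apply the identity $V(y)=|y-a|^2-N|\overline y-a|^2$ to $y=x^{i,j}$, with two choices of $a\in\R^d$.

First take $a=b=(x_i+\sum_lx_l)/(N+1)$. Then $\overline y-b=(b-x_j)/N$, so
\[
V(x^{i,j})=|x-b|^2+|x_i-b|^2-\Big(1+\frac1N\Big)|x_j-b|^2 .
\]
For fixed $i$, this is minimized at $j=j^*(x,i)$. A minimum is at most an average, which proves the inequality.

Now take $a=\ox$. Then $\overline y-\ox=(x_i-x_j)/N$, so
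\[
V(x^{i,j})=V(x)+|x_i-\ox|^2-|x_j-\ox|^2-\frac1N|x_i-x_j|^2 .
\]
When we average over $i$ and $j$, the two middle terms cancel. Since $\sum_{i,j}|x_i-x_j|^2=2NV(x)$, the equality follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:unit}]
(a) If $N=1$ then $V\equiv0$, so assume $N\ge2$ and put $q=1-2/N^2\in(0,1)$. Condition on $\cJ$. The function $V$ is the squared norm of the orthogonal projection onto a subspace of dimension $d(N-1)$. An interval of length $s$ without branching therefore adds $d(N-1)s$ to the conditional mean of $V$. By Lemma~\ref{lem:contract}, each branching multiplies this mean by at most $q$, because the branching index is uniform and independent of the current configuration. Hence
\[
\bE_x[V(X(1))\mid\cJ]\le q^{\cJ_1}V(x)+d(N-1).
\]
It remains to note that $\bE[q^{\cJ_1}]=e^{-N(1-q)}=\theta$.

(b) Let $M(t)=\max_i|X_i(t)-\ox|$ and $\beta=\max_i\sup_{t\le1}|B_i(t)|$. We have $M(0)\le\sqrt{V(x)}$, and $M$ does not increase at a branching time. The branching times cut $[0,1]$ into at most $\cJ_1+1$ intervals, and within each one $M$ increases by at most $2\beta$. Thus
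\[
\sup_{0\le t\le1}|\oX(t)-\ox|\le\sup_{0\le t\le1}M(t)\le\sqrt{V(x)}+2(\cJ_1+1)\beta .
\]
The variables $\cJ_1$ and $\beta$ are independent and square integrable, and their laws do not depend on $x$. This gives (b).
\end{proof}

\subsection{Harris recurrence}

\begin{proof}[Proof of Theorem~\ref{thm:harris}]
Let $\varphi(F)=\bE_\nu\big[\int_0^1\one_F(\Phi_t)\,dt\big]$, and put $\eta_k=\int_{\tau_k}^{\tau_k+1}\one_F(\Phi_t)\,dt$. The variable $\eta_k$ is a function of $\Xi_k$. It is also $\cG_{k+2}$-measurable, since $\tau_k+1\le\tau_{k+2}-1$. By Lemma~\ref{lem:regen}, under any $\bP_x$ the variables $\eta_2,\eta_4,\dots$ are IID with mean $\varphi(F)$. If $\varphi(F)>0$, their sum is almost surely infinite, and this sum is at most $\int_0^\infty\one_F(\Phi_t)\,dt$.
\end{proof}

\section{Open questions}\label{sec:open}

It is conjectured in \cite{ALT} that $\sigma(d,N)\to0$ as $N\to\infty$. Formula \eqref{eq:sigma} does not settle this, since our cycles have mean length at least $1/c$, which is exponentially large in $N$.

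There is, however, a simple lower bound: $\sigma(d,N)^2\ge1/N$. Indeed, $\overline B=N^{-1}\sum_iB_i$ is independent of $(B_i-\overline B)_{i\in[N]}$. By translation invariance of the selection rule, $X-\overline B$ is a function of the latter process, $x$, $\cJ$ and $(\cU_l)_{l\ge1}$. So $\oX(m)/\sqrt m$ is the sum of $\overline B(m)/\sqrt m$ and an independent term, and its characteristic function at $w\in\R^d$ has modulus at most $e^{-|w|^2/(2N)}$. Letting $m\to\infty$ gives the bound. Is $1/N$ the true order of $\sigma(d,N)^2$?

\section{Appendix: proof of Proposition~\ref{prop:walk}}

Let $S_k=A_{k+1}-A_1$ for $k\ge0$, and $W_m(t)=m^{-1/2}S_{\lfloor mt\rfloor}$. Donsker's theorem \cite[Theorem~4.3.5]{Whitt} states that, for a random walk $S$ with IID centered steps of covariance $vI_d$, we have $W_m\convdist\sqrt v\,B$ in $\cD([0,1],\R^d)$.

Let $\kappa(t)=\#\{k\ge2:\tau_k\le t\}$. If $t\ge\tau_1$, then $\kappa(t)+1\le\tau_{\kappa(t)+1}\le t<\tau_{\kappa(t)+2}$. Therefore
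\[
\sup_{t\le m}|Z(t)-S_{\kappa(t)}|\le|A_1|+\sup_{t\le\tau_1}|Z(t)|+\max_{1\le k\le m}D_k .
\]
The first two terms are finite and do not depend on $m$. For the third, given $\epsilon>0$,
\[
\bP\Big(\max_{1\le k\le m}D_k>\epsilon\sqrt m\Big)\le m\,\bP(D_1>\epsilon\sqrt m)\le\epsilon^{-2}\,\bE[D_1^2;\,D_1>\epsilon\sqrt m]\longrightarrow0 .
\]
Hence $\sup_{t\le1}|m^{-1/2}Z(mt)-W_m(\kappa(mt)/m)|\to0$ in probability.

By the law of large numbers, $\tau_k/k\to\mu\ge1$ almost surely. Consequently $\kappa(mt)/m\to t/\mu$ uniformly in $t\in[0,1]$, almost surely, and both functions take values in $[0,1]$. Because $W_m$ converges in distribution to a continuous process,
\[
\lim_{\delta\downarrow0}\limsup_{m\to\infty}\bP\Big(\sup_{s,t\in[0,1],\ |s-t|\le\delta}|W_m(s)-W_m(t)|>\epsilon\Big)=0 .
\]
It follows that $\sup_{t\le1}|m^{-1/2}Z(mt)-W_m(t/\mu)|\to0$ in probability. Finally,
\[
W_m(\cdot/\mu)=\mu^{-1/2}W_{m/\mu}\convdist\sqrt{v/\mu}\,B .
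\]
The uniform distance dominates the Skorohod distance, so $m^{-1/2}Z(m\,\cdot)$ has the same limit. \qed

\end{document}
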